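\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{indhyp}[proposition]{Inductive Hypothesis}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\newcommand{\bcs}{\mathbin{\natural}}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Splitting contractible summands off 4-manifolds]{Splitting contractible summands off 4-manifolds with arbitrary fundamental group}
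\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the boundary of a topological 4-manifold $X$ has a homology 3-sphere $\Sigma$ as a connected summand, and that $\pi_1(\Sigma)$ maps trivially to $\pi_1(X)$. We prove that $X$ is a boundary connected sum $M\bcs C$, where $C$ is the contractible manifold bounded by $\Sigma$, and that the space of such splittings is weakly contractible. There is no hypothesis on $\pi_1(X)$, so neither the disc embedding theorem nor the pseudo-isotopy theorem is available in $X$. It follows that summing with a contractible manifold does not change the weak homotopy type of the homeomorphism group of any compact 4-manifold with boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_0\cup_{S^2}D^3$ be an integral homology 3-sphere, and let $C$ be the compact, contractible, topological 4-manifold that it bounds~\cite{F}. A \emph{marked manifold} is a connected topological 4-manifold $X$ with a locally flat embedding $\Sigma_0\subseteq\partial X$ for which $\pi_1(\Sigma_0)\to\pi_1(X)$ is trivial. Let $\E(X)$ be the space of locally flat embeddings $e\colon C\to X$ with $e|_{\Sigma_0}=\Id$ and $e^{-1}(\partial X)=\Sigma_0$. A point of $\E(X)$ exhibits $X$ as a boundary connected sum $M\bcs C$. The condition on fundamental groups is necessary for such a point to exist.

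The manifold $C$ is a \emph{one-sided $h$-cobordism} from $\Sigma_0$ to $D^3$. Galatius and Randal-Williams~\cite[Theorem~C]{GRW} proved that in dimensions at least six, the space of smooth embeddings of a one-sided $h$-cobordism, relative to its incoming end, is contractible whenever the necessary condition on fundamental groups holds. The target manifold is otherwise arbitrary. Krannich and Kupers~\cite[Theorem~6.18]{KK} extended this to dimension five. The work in~\cite{GRW} was motivated by dimension four, where its methods do not apply. There the smooth statement is false, by Krushkal--Mukherjee--Powell--Warren~\cite{KMPW}.

Two parts of the topological statement follow from classical results. If $\pi_1(X)$ is good, then the $s$-cobordism theorem shows that $\E(X)$ is nonempty; compare~\cite[Chapter~11]{FQ}. If $X$ is simply-connected, then the pseudo-isotopy theorem of Perron and Quinn~\cite{Perron,Quinn,GGHKP} shows that $\E(X)$ is connected. Neither tool extends to all groups. Budney and Gabai~\cite{BG} showed that pseudo-isotopy does not imply isotopy for $S^1\times D^3$, and a recent preprint~\cite{OAI} announces that the free group of rank two is not good. We prove that the topological statement nevertheless holds for every fundamental group.

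\begin{theorem}\label{thm:main}
For every marked manifold $X$, the space $\E(X)$ is weakly contractible.
\end{theorem}

\subsection{Splittings}
The assertion that $\E(X)$ is nonempty already has the following consequences.

\begin{corollary}\label{cor:splitting}
Let $X$ be a compact, connected, topological 4-manifold.
\begin{enumerate}[(i)]
\item Suppose that $\pi_1(X)$ has no nontrivial finitely generated perfect subgroup, for example that it is free. Then $X\cong M\bcs C_1\bcs\cdots\bcs C_k$, where the $C_i$ are contractible and no component of $\partial M$ has a nontrivial homology sphere as a summand.
\item Suppose that $X=X_1\cup_\Sigma X_2$ and that $\pi_1(\Sigma)\to\pi_1(X_1)$ is trivial. Then $X$ is homeomorphic to a connected sum of $X_1\cup_\Sigma C$ and $C\cup_\Sigma X_2$.
\item Suppose that $C$ is embedded in the interior of $X$ and that $\pi_1(\partial C)\to\pi_1(X\sm\mathring C)$ is trivial. Then $C$ lies in a 4-ball in $X$.
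\end{enumerate}
\end{corollary}

Davis and Hillman~\cite{DH} obtained (i) up to homotopy equivalence, for aspherical $X$. When $X\sm\mathring C$ is simply-connected, (iii) is the conclusion of the decomposition lemma of Siebenmann and Perron~\cite[Section~7]{Perron}; see also~\cite[Lemma~5.4]{GGHKP}.

\subsection{Homeomorphism groups}
Let $\Homeo_\partial(M)$ denote the group of homeomorphisms of $M$ that fix $\partial M$ pointwise.

\begin{theorem}\label{thm:homeo}
Let $M$ be a compact, connected, topological 4-manifold with nonempty boundary, and let $C$ be a compact, contractible 4-manifold. Then extension by the identity is a weak homotopy equivalence
\[\Homeo_\partial(M)\longrightarrow\Homeo_\partial(M\bcs C).\]
\end{theorem}

\begin{remark}
The case $M=D^4$, the analogue of~\cite[Theorem~A]{GRW}, occurs as a step in our induction. The point of Theorem~\ref{thm:homeo} is that $M$ is arbitrary. For simply-connected $M$ the statement on $\pi_0$ follows from Orson--Powell~\cite{OP}. For other $M$ the two groups can be very large: $\pi_0\Homeo_\partial(S^1\times D^3)$ is not finitely generated~\cite{BG}.
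\end{remark}

\subsection{The method}
Our argument has parallels with the one by which Gabai--Gay--Hartman--Krushkal--Powell~\cite{GGHKP} completed Quinn's proof of the pseudo-isotopy theorem. They \emph{factorise} a family by inserting an auxiliary system of discs, a device from~\cite[Lemma~3.15]{Gabai}. They use extra $S^2\times S^2$ summands to embed discs, and they confine a factor to a ball, where the Alexander trick applies. We factorise a family of embeddings of $C$, with any number of parameters, through systems of discs that kill $\pi_1(\Sigma)$, and we confine each factor to a copy of $C$. Resolving an embedding space by such discs is also the idea of the second proof in~\cite{GRW}, where general position makes them embedded and disjoint.

Our discs are first embedded using extra summands, and the new step is to remove those summands for an arbitrary fundamental group. Since $\pi_1(\Sigma)$ is perfect, a system of discs can be replaced by the contraction of a capped surface as often as we like, without leaving one 4-ball. Pushing one sheet at a time off these contractions creates only double points with trivial group element. This use of contraction comes from Krushkal~\cite{Kru} and Krushkal--Quinn~\cite{KQ}.

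\subsection*{Organisation}
Section~\ref{sec:simply-connected} treats $\pi_0\E(X)$ for simply-connected $X$. Section~\ref{sec:cores} introduces the systems of discs and recalls contraction. Section~\ref{sec:embedding} shows how to move them off 2-handles, and deduces that they exist. In Section~\ref{sec:factorisation} we factorise a family, and in Section~\ref{sec:induction} we prove Theorem~\ref{thm:main}. Section~\ref{sec:consequences} deduces the other statements and poses a problem.

\section{Embedding spaces and the simply-connected case}\label{sec:simply-connected}

\begin{convention}
We work in the topological category, and all embeddings are locally flat. Spaces of embeddings and homeomorphisms are the simplicial sets of locally flat families. We use the parametrised isotopy extension theorem~\cite{EK,Lees}, and the theorems on generic immersions, normal bundles and transversality for surfaces in 4-manifolds~\cite[Chapters~8 and~9]{FQ}. Write $I=[0,1]$.
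\end{convention}

\begin{theorem}[Freedman, Quinn {\cite{F}, \cite[Theorem~7.1A]{FQ}}]\label{thm:hcob}
A compact, simply-connected, 5-dimensional $h$-cobordism rel.\ boundary is a product. A compact, contractible 4-manifold with boundary $S^3$ is a 4-ball.
\end{theorem}

\begin{theorem}[Perron, Quinn {\cite{Perron,Quinn}, \cite[Theorem~1.5]{GGHKP}}]\label{thm:PQ}
A homeomorphism of a compact, simply-connected 4-manifold that is pseudo-isotopic to the identity rel.\ boundary is isotopic to the identity rel.\ boundary.
\end{theorem}

A \emph{marked embedding} $N\to X$ is an embedding of marked manifolds that is the identity on $\Sigma_0$. It induces a map $\E(N)\to\E(X)$. The manifold $C$ is itself marked, and pushing $D^3$ inwards gives a point $e_C\in\E(C)$ that induces a map homotopic to the identity.

Suppose that $X$ is compact and $e\in\E(X)$, and let $M$ be the closure of $X\sm e(C)$. Isotopy extension gives a fibration sequence
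\begin{equation}\label{eq:fibration}
\Homeo_\partial(M)\longrightarrow\Homeo_\partial(X)\longrightarrow\E(X).
\end{equation}
If $X=C$, then $M$ is contractible with boundary $S^3$, so it is a 4-ball. By the Alexander trick the fibre is then contractible.

Put $R:=(C\times\partial I)\cup(D^3\times I)$, so that $\partial(C\times I)=(\Sigma_0\times I)\cup R$. This is a contractible cobordism from $\Sigma_0$ to $\Sigma_0$. Since $C\cup_{\Sigma_0}C$ is a 4-ball, there is a homeomorphism of marked manifolds
\begin{equation}\label{eq:RC}
R\cup_{\Sigma_0}C\cong C.
\end{equation}

\begin{proposition}\label{prop:base}
Let $X$ be a compact, simply-connected, marked manifold. Then $R\cup_{\Sigma_0}X\cong X$ rel.\ boundary, and $\E(X)$ is nonempty and connected. In particular $\E(C)\simeq\Homeo_\partial(C)$.
\end{proposition}

\begin{proof}
Identify $X$ with $(\Sigma_0\times I)\cup_{\Sigma_0}X$. Regard $C\times I$ as a cobordism rel.\ boundary from $\Sigma_0\times I$ to $R$, and glue $X\times I$ to its side. The result is a cobordism $Z(X)$ from $X$ to $R\cup_{\Sigma_0}X$. It and both its ends are simply-connected, and the ends include by homology equivalences because $\Sigma_0$ is acyclic. A product structure on $Z(X)$ gives a homeomorphism $\theta_X\colon R\cup_{\Sigma_0}X\to X$. The restriction of $\theta_X$ to $C\times\{0\}\subseteq R$ is a point of $\E(X)$. Two product structures differ by a pseudo-isotopy, so by Theorem~\ref{thm:PQ} the component of this point is well-defined.

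Fix $\theta_C$, and let $j\in\E(C)$ be its restriction. Given $e\in\E(X)$ with complement $M$, we have $Z(X)=Z(C)\cup(M\times I)$, so we may take $\theta_X=\theta_C\cup\Id_M$. Hence $e\circ j$ lies in the distinguished component, whatever $e$ is. The complement of $j(C)$ is a 4-ball, so $j$ is isotopic through marked embeddings to a homeomorphism $g$ of $C$. Therefore $e\circ g$ and $e'\circ g$ are isotopic for all $e,e'\in\E(X)$, and so are $e$ and $e'$. The last assertion now follows from~\eqref{eq:fibration}.
\end{proof}

\section{Cores and their contractions}\label{sec:cores}

The group $G:=\pi_1(\Sigma_0)$ is finitely generated and perfect. In this section and the next, $O$ is a connected 4-manifold, possibly noncompact, whose boundary contains an open subset of the interior of $\Sigma_0$.

\subsection{Cores}
A \emph{core} in $O$ is a union $K$ of finitely many disjoint, properly embedded discs with boundaries in $\Sigma_0$, and a tree in $\Sigma_0$ meeting each boundary circle once, such that $\pi_1(K\cap\Sigma_0)\to G$ is onto. We call $K\cap\Sigma_0$ the \emph{graph} of $K$. A \emph{thickening} of $K$ is a regular neighbourhood $Q$. It is a boundary connected sum of copies of $D^2\times D^2$. Thus $Q$ is a 4-ball, and $H:=Q\cap\Sigma_0$ is an unknotted handlebody in the 3-sphere $\partial Q$.

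\subsection{Contraction}
We now find a new core inside a given thickening.

\begin{construction}\label{con:contraction}
Choose generators $g_1,\dots,g_r$ of $G$. As $G$ is perfect, $g_i$ is the image of a product of commutators $\prod_\ell[u_{i\ell},v_{i\ell}]$ in $\pi_1(H)$. In $\partial Q$ take $r$ split, standard, once-punctured Heegaard surfaces, the $i$th having one handle for each commutator in $g_i$. Call these the \emph{bodies}. Their standard symplectic basis curves bound discs in $\partial Q$, the \emph{caps}. Join the boundaries of the bodies by a tree.

The bodies and the tree lie in a thin neighbourhood of a graph, so an ambient isotopy of $\partial Q$ takes them into $H$. Sliding an edge across a meridian disc of the handlebody $\partial Q\sm\mathring H$ changes its class in $\pi_1(H)$ by any prescribed conjugate of a generator or its inverse. After such slides the basis curves represent the $u_{i\ell}$ and $v_{i\ell}$.

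Push the interiors of the bodies into a thin collar $H\times[0,\delta]\subseteq Q$, the \emph{box}, and push the caps further into $Q$. Let $\nu$ be the union of the box and a tubular neighbourhood of the caps. Symmetric surgery on the bodies, using two parallel copies of each cap~\cite[Section~2.3]{FQ}, produces disjoint embedded discs in $\nu$ whose boundaries represent the $g_i$. Together with the tree they form a core $K'\subseteq\nu\subseteq Q$, which we call a \emph{contraction}.
\end{construction}

A \emph{normal disc} is a fibre of the tubular neighbourhood of a cap. Suppose that $F\subseteq O$ is a compact, generically immersed surface disjoint from $H$. By taking $\delta$ small and perturbing the caps, we can arrange that $F$ meets a neighbourhood of $\nu$ only in normal discs.

The next lemma is the push-off of~\cite[Section~2.3]{FQ}. We give the local model because we need to move only some of the sheets.

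\begin{lemma}\label{lem:push}
Take finitely many distinct normal discs in $\nu$, and choose some of them. The chosen discs can be moved off $K'$, inside $\nu$ and rel.\ boundary, by isotopies and by finger moves among themselves, without meeting the other discs.
\end{lemma}

\begin{proof}
Near the point where two dual basis curves cross, take coordinates $(x,y,z,t)$ in which the body is $\{z=t=0\}$ and the caps are $\{y=t=0,\ z\geq0\}$ and $\{x=t=0,\ z\leq0\}$. Here $K'$ lies in $\{t=0\}$. It consists of the square $|x|,|y|\leq\varepsilon$ and the four quadrants $|x|,|y|\geq\varepsilon$ in the plane $z=0$, together with the half-planes $\{y=\pm\varepsilon,\ z\geq0\}$ and $\{x=\pm\varepsilon,\ z\leq0\}$.

Slide the centres of the chosen discs on the first cap, along disjoint arcs in the cap that avoid the other discs, to positions $\{x=x_0,\ z=1\}$ with distinct values $|x_0|<\varepsilon$. Slide those on the second cap to positions $\{y=y_0,\ z=-1\}$ in the same way. The slice of $K'$ at $x=x_0$ is a U-shaped curve in the $(y,z)$-plane. Press the middle of the disc at $x_0$ downwards in the $z$-direction until its $t=0$ slice passes beneath the U. It now misses $K'$. Press the discs on the second cap upwards, symmetrically. Discs from the same cap stay disjoint, and each disc from the second cap crosses each disc from the first by one finger move.
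\end{proof}

\begin{lemma}\label{lem:maps}
Let $Z\subseteq O$ be a closed set that meets a neighbourhood of $\nu$ only in finitely many normal discs. Let $f$ be a map of finitely many discs to $O\sm Z$, with boundary in $\partial O\sm\nu$. Then $f$ is homotopic in $O\sm Z$, rel.\ boundary, to a map that misses $K'$.
\end{lemma}

\begin{proof}
Push $f$ off the box, make it transverse to the caps, and expand radially in their normal directions. These steps avoid $Z$, and afterwards $f$ meets $\nu$ in normal discs, which we may take to be distinct. Apply Lemma~\ref{lem:push}, choosing these discs and not those in $Z$.
\end{proof}

\section{Embedding cores}\label{sec:embedding}

\subsection{Kinks and Casson towers}
Let $h=D^2\times D^2$ be a 2-handle with cocore $D$. For $k\geq1$, let $D_k$ be obtained from $D$ by adding $k$ positive and $k$ negative local kinks. A regular neighbourhood of $D_k$ is a kinky handle. By Casson~\cite{Casson} (see also~\cite[Section~2]{F}), $h$ is the union of this kinky handle, $2k$ further 2-handles $h_1,\dots,h_{2k}$, and a collar of the attaching region $S^1\times D^2$.

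Thus if $O=O_-\cup h$, then the exterior of $D_k$ in $O$ is $O_-\cup h_1\cup\dots\cup h_{2k}$. The attaching circles of the $h_j$ are null-homotopic in $S^1\times D^2$, because the core of this solid torus has infinite order in $H_1(h\sm D_k)$. We can repeat the construction with the cocores of the $h_j$, using any numbers of kinks. After $n$ generations, the union of the kinky handles is a \emph{standard Casson tower} of height $n$ in $h$.

\begin{lemma}\label{lem:tower}
A standard Casson tower of height five in $h$ contains a disc that is ambiently isotopic to $D$ rel.\ $\partial h$.
\end{lemma}

\begin{proof}
The tower consists of a kinky handle and towers $T_j\subseteq h_j$ of height four. A Casson tower of height four contains a flat disc bounded by its attaching circle~\cite[Theorem~A]{ChaP}; call these discs $D'_j\subseteq T_j$. The disc $D_j'$ and the cocore of $h_j$ have the same boundary and lie in a 4-ball, so they induce the same framing. Hence the union of the kinky handle and thickenings of the $D'_j$ is a thickened disc $D'\times D^2$ with $\partial D'=\partial D$.

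The exterior of $D'$ in $h$ is obtained from $S^1\times D^2\times I$ by attaching the exteriors of the $D'_j$ in the $h_j$. The fundamental group of the $j$th of these is normally generated by the attaching circle of $h_j$, which is null-homotopic in $S^1\times D^2$. So $\pi_1(h\sm D')\cong\Z$. Two flat discs in $D^4$ with the same boundary, whose complements have fundamental group $\Z$, are ambiently isotopic rel.\ boundary~\cite[Theorem~1.2]{ConP}.
\end{proof}

We also use a standard fact about finger moves; see~\cite[Chapter~1]{FQ} and~\cite[Section~2]{JKRS}. Let $F\subseteq O$ be a generically immersed disc for which $\pi_1(O\sm F)\to\pi_1(O)$ is an isomorphism. A finger move of $F$ preserves this property, since it only imposes a commutator of meridians. Up to ambient isotopy, the result depends only on the class in $\pi_1(O)$ of the loop formed by the finger arc and a path in the disc. If this class is trivial, then the finger move adds two local kinks of opposite signs.

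\subsection{Moving cores off 2-handles}
The next proposition is the main geometric step.

\begin{proposition}\label{prop:avoid}
Suppose that $O$ is obtained from $O_-$ by attaching finitely many 2-handles along circles that are null-homotopic in $O_-$. Let $Q_1,\dots,Q_p$ be disjoint thickenings of cores in $O$, which meet $\partial O$ away from the handles. Then there are cores $K_i'\subseteq Q_i$, and an isotopy of $O$ with compact support in the interior, that carries every $K_i'$ into $O_-$.
\end{proposition}

\begin{proof}
It is enough to treat one handle $h$, with cocore $D$. By hypothesis $\pi_1(O\sm D)\to\pi_1(O)$ is an isomorphism. We claim first that suitable cores in the $Q_i$ can be carried off some $D_k$.

Consider one thickening $Q=Q_i$. After perturbing its core and shrinking $Q$, we may assume that $D\cap Q$ consists of disjoint discs $\Delta_1,\dots,\Delta_n$. Put $Q^0:=Q$. Suppose that we have modified $\Delta_1,\dots,\Delta_{j-1}$ inside $Q$, and found a thickening $Q^{j-1}\subseteq Q$ of a core that is disjoint from the modified discs. Apply Construction~\ref{con:contraction} in $Q^{j-1}$, so that $\Delta_j,\dots,\Delta_n$ meet $\nu$ in normal discs. Apply Lemma~\ref{lem:push}, choosing exactly the normal discs that belong to $\Delta_j$. This moves $\Delta_j$ off the contraction by finger moves of $\Delta_j$ with itself. Let $Q^j\subseteq Q^{j-1}$ be a thickening of the contraction that is thin enough to miss the modified $\Delta_j$.

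After $n$ steps we have a core in $Q$ that misses the modified cocore. Each finger arc joined some $\Delta_j$ to itself, and both the arc and $\Delta_j$ lay in the 4-ball $Q$. So the corresponding class in $\pi_1(O)$ is trivial. Do the same in each $Q_i$, and add one more pair of local kinks away from the cores. By the fact recalled above, the resulting disc is ambiently isotopic to some $D_k$. This proves the claim.

The cores now lie in the exterior $O_-\cup h_1\cup\dots\cup h_{2k}$ of $D_k$, and the new attaching circles are null-homotopic in $O_-$. Apply the claim in this manifold, with thin thickenings of the current cores, to each $h_j$ in turn. Continue for five generations. This is a finite process, and at its end the cores miss a standard Casson tower of height five. By Lemma~\ref{lem:tower}, a further isotopy carries them off $D$, and hence out of $h$.
\end{proof}

\subsection{Existence of cores}

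\begin{proposition}\label{prop:exist}
Let $H\subseteq\Sigma_0\cap\partial O$ be a handlebody such that $\pi_1(H)\to G$ is onto and $\pi_1(H)\to\pi_1(O)$ is trivial. Then $O$ contains a core whose graph lies in $H$.
\end{proposition}

\begin{proof}
Choose a spine of $H$ consisting of $r$ circles and a tree. The circles bound generically immersed discs in $O$. Let $O^+$ be the boundary connected sum of $O$ with $r$ punctured copies of $S^2\times S^2$, formed away from the spine. As in~\cite[Section~4]{GGHKP}, tube the $i$th disc into $S^2\times\{\mathrm{pt}\}$ in the $i$th summand. The spheres $\{\mathrm{pt}\}\times S^2$ are then disjoint, framed, embedded, geometric duals of the discs. Remove every double point by tubing into parallel copies of these spheres~\cite{Norman}. This gives a core in $O^+$. Since $O^+$ is obtained from $O$ by attaching 2-handles along Hopf links in a 3-ball, Proposition~\ref{prop:avoid} provides a core in $O$.
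\end{proof}

\begin{remark}
The boundary of the final core is not prescribed. The number of contractions at each stage depends on the intersections left by the previous stage, so we need an unlimited supply of commutator expressions. This is where $G$ must be perfect, and it is why the argument says nothing about the disc embedding problem in general.
\end{remark}

\section{Factorising a family of embeddings}\label{sec:factorisation}

\subsection{Patterns}
Take finitely many thickened cores that meet $\Sigma_0$ in disjoint handlebodies. They may intersect elsewhere, or lie in different manifolds. Their \emph{pattern} is the abstract manifold obtained from a thin collar $\Sigma_0\times[0,\varepsilon]$ by attaching their thickened discs as disjoint 2-handles. A pattern with at least one core is a compact, simply-connected, marked manifold. If the thickenings are disjoint in a marked manifold $X$, then their pattern has a marked embedding in $X$.

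A \emph{refinement} of a pattern $N$ is a pattern $N'\subseteq N$ obtained by replacing each thickened core by one inside it, and the collar by a thinner one.

\begin{lemma}\label{lem:engulf}
Every pattern $N$ has a refinement $N'$ for which the inclusion factors through marked embeddings $N'\to C\to N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:base} we have $N\cong R\cup_{\Sigma_0}N$, and the right hand side is the contractible manifold $R$ with 2-handles attached. Apply Proposition~\ref{prop:avoid} to slightly shrunken copies of the thickened cores of $N$. We obtain a refinement $N'$ that lies in $R$, after changing the identification by an isotopy. The second copy of $N$ contains a copy of $C$, again by Proposition~\ref{prop:base}. Thus $N'\subseteq R\cup_{\Sigma_0}C\subseteq R\cup_{\Sigma_0}N$, and the middle term is homeomorphic to $C$ by~\eqref{eq:RC}.
\end{proof}

\subsection{The auxiliary cores}
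Let $X$ be a marked manifold, let $m\geq0$, and let $e\colon S^m\to\E(X)$, $x\mapsto e_x$, be a family. Identify collars of $\Sigma_0$ in $C$ and $X$. After a homotopy we may assume that every $e_x$ is the identity on a fixed collar.

\begin{proposition}\label{prop:factorise}
There are a triangulation $L$ of $S^m$, a core $K_0\subseteq C$, a core $K_v\subseteq X$ for each vertex $v$ of $L$, and a core $K_\infty\subseteq X$, with the following properties.
\begin{enumerate}[(i)]
\item Different vertices may carry the same core. Apart from this, all the cores have disjoint graphs.
\item If $\tau$ is a simplex of $L$ and $x\in\tau$, then $e_x(K_0)$ and the $K_v$, for $v\in\tau$, are pairwise disjoint.
\item The core $K_\infty$ is disjoint from every $K_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exist} and Construction~\ref{con:contraction}, there is a contraction $K_0\subseteq\nu_0\subseteq C$. We construct a finite list of contractions $K_j\subseteq\nu_j\subseteq X$, $j\geq1$, and compact sets $U_j\subseteq S^m$. The list is divided into consecutive \emph{levels} $0,\dots,m$, and the interiors of the $U_j$ of each level cover $S^m$. We require the following.
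\begin{enumerate}[(a)]
\item The handlebodies $\nu_j\cap\Sigma_0$, $j\geq0$, are pairwise disjoint. The cores $K_i$ with $1\leq i<j$ meet a neighbourhood of $\nu_j$ only in distinct normal discs.
\item If $x\in U_j$, then $\nu_j$ is disjoint from $e_x(K_0)$.
\item If $i$ has lower level than $j$ and $U_i\cap U_j\neq\emptyset$, then $\nu_j$ is disjoint from $K_i$.
\end{enumerate}
Note that (a) makes the discs of the $K_j$, $j\geq 1$, into a generically immersed surface.

Suppose that the levels below $k$ have been constructed. Choose a handlebody $H\subseteq\Sigma_0$, disjoint from all the $\nu_j$ so far, with $\pi_1(H)\to G$ onto. For $x\in S^m$ put $J(x):=\{j\mid x\in U_j\}$. The generators of $\pi_1(H)$ bound maps of discs in $X$. Use Lemma~\ref{lem:maps} to move these off $e_x(K_0)$, and then off the $K_j$ with $j\in J(x)$, in increasing order of $j$. At each step take $Z$ to be the union of the cores already cleared, which is allowed by (a) and (b). It follows that $H$ is $\pi_1$-null in the complement of
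\[e_x(K_0)\cup\bigcup_{j\in J(x)}K_j .\]
By Proposition~\ref{prop:exist} this complement contains a core $K^x$ with graph in $H$. Choose a compact neighbourhood $U^x$ of $x$, so small that $K^x$ misses $e_y(K_0)$ for all $y\in U^x$, and that $U^x$ meets $U_j$ only when $j\in J(x)$.

Select finitely many $U^x$ whose interiors cover $S^m$. Perturb the corresponding cores so that their graphs are disjoint, and take thickenings thin enough to retain all the disjointness obtained. Apply Construction~\ref{con:contraction} in these thickenings one after another, each time arranging that the earlier cores of the list meet a neighbourhood of $\nu$ in normal discs. Append the contractions and the sets $U^x$ to the list as level $k$. Conditions (a)--(c) continue to hold.

When all levels are complete, run the same argument once more, using every $K_j$ with $j\geq1$ and omitting $e_x(K_0)$. This produces $K_\infty$.

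Finally, let $L$ be the barycentric subdivision of a fine triangulation of $S^m$. If $v$ is the barycentre of a $k$-simplex, choose $j$ of level $k$ such that $U_j$ contains the closed star of $v$, and put $K_v:=K_j$. The vertices of a simplex $\tau$ of $L$ have different levels, and all their sets $U_j$ contain $\tau$. So (b) and (c) give (ii).
\end{proof}

\subsection{The factors}\label{subsec:factors}
Choose thickenings of these cores so thin that (i)--(iii) hold for the thickenings. Let $Y:=L*\{0,\infty\}$ be the suspension of $L$, a triangulation of $S^{m+1}$ whose vertices are labelled by the cores. For a simplex $\sigma$ of $Y$, let $N_\sigma$ be the pattern of the cores at its vertices. Let $N_Y$ be the pattern of all the distinct cores. Using one collar throughout, we have $N_\tau\subseteq N_\sigma\subseteq N_Y$ whenever $\tau\subseteq\sigma$.

Let $B:=(S^m\times I)\cup_{S^m\times\{1\}}(L*\infty)$. This is an $(m+1)$-disc, with a cell structure induced by $L$. Let $q\colon B\to Y$ collapse $\partial B=S^m\times\{0\}$ to the vertex $0$. For $z$ in a closed cell of $B$ lying over $\sigma$, define a marked embedding
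\[\iota_z\colon N_\sigma\longrightarrow X\]
as follows. If $0\in\sigma$, so that $z=(x,t)$, then $\iota_z$ is $e_x$ on the thickening of $K_0$. Everywhere else it is the inclusion. By (ii) and (iii) this is an embedding. The $\iota_z$ form a family over each cell, and these families agree on faces. For each $(m+1)$-simplex $\sigma$, let $\iota_\sigma$ be one of the embeddings $\iota_z\colon N_\sigma\to X$.

Suppose that each $\E(N_\sigma)$ is $(m-1)$-connected, which for $m=0$ means nonempty. By induction over skeleta there is a map $s\colon Y^{(m)}\to\E(N_Y)$ with $s(\tau)\subseteq\E(N_\tau)$ for every simplex $\tau$ of dimension at most $m$. For each $(m+1)$-simplex $\sigma$, define the \emph{factor}
\[c_\sigma:=s|_{\partial\sigma}\colon S^m\longrightarrow\E(N_\sigma).\]

\begin{lemma}\label{lem:factors}
If every $\iota_\sigma\circ c_\sigma$ is null-homotopic, then so is $e$. For $m\geq1$, orient the simplices $\sigma$ compatibly. Then
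\[
[e]=\pm\sum_\sigma(\iota_\sigma)_*[c_\sigma]\in H_m(\E(X)),\qquad\text{and}\qquad\sum_\sigma[c_\sigma]=0\in H_m(\E(N_Y)).
\]
\end{lemma}

\begin{proof}
The formula $z\mapsto\iota_z\circ s(q(z))$ defines a map from the $m$-skeleton of $B$ to $\E(X)$. On $\partial B$ it is $x\mapsto e_x\circ s(0)$. This is homotopic to $e$, because $s(0)$ determines a point of the connected space $\E(C)$, which contains $e_C$. Consider the $(m+1)$-cell over $\sigma$. Since the cell is contractible, the family $\iota_z$ on it is homotopic to the constant family $\iota_\sigma$. Also $q$ maps the boundary of the cell to $\partial\sigma$ by a homotopy equivalence. So on that boundary our map is homotopic to $\iota_\sigma\circ c_\sigma$. This proves the first assertion and the first formula. The second formula holds because $\sum_\sigma\partial\sigma=0$ in the chain complex of $Y$.
\end{proof}

Everything in this subsection remains valid if we refine the patterns. Apply Lemma~\ref{lem:engulf} successively to the pattern of each $(m+1)$-simplex, and then to $N_Y$, each time starting from the cores produced by the previous application. We may therefore assume the following.
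\begin{enumerate}[(P1)]
\item Each $\iota_\sigma\colon N_\sigma\to X$ factors through marked embeddings $N_\sigma\to C\to X$.
\item There is a marked embedding $\kappa\colon N_Y\to C$.
\end{enumerate}

\section{The proof of the inductive step}\label{sec:induction}

We prove Theorem~\ref{thm:main} by establishing the following statement for all $m\geq0$.

\begin{indhyp}[$\mathbf{E}(m)$]
For every marked manifold $X$, the space $\E(X)$ is $m$-connected.
\end{indhyp}

We begin with $\mathbf E(0)$. By Proposition~\ref{prop:exist}, $X$ contains a core, and hence a pattern $N$. Since $\E(N)$ is nonempty by Proposition~\ref{prop:base}, so is $\E(X)$. Given two points of $\E(X)$, apply Section~\ref{sec:factorisation} with $m=0$. The spaces $\E(N_\sigma)$ are connected by Proposition~\ref{prop:base}, so Lemma~\ref{lem:factors} joins the two points by a path.

Now let $m\geq1$ and assume $\mathbf E(m-1)$. Patterns are marked manifolds, so the factors $c_\sigma$ are defined for every family $e\colon S^m\to\E(X)$. Put $A(X):=H_m(\E(X))$. By the Hurewicz theorem every element of $A(X)$ is represented by such a family. Since $\E(X)$ is connected, all marked embeddings $C\to X$ induce the same homomorphism
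\[\alpha_X\colon A(C)\longrightarrow A(X),\]
and $\alpha_C$ is the identity.

\begin{lemma}\label{lem:onto}
The map $\alpha_X$ is surjective for every marked manifold $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factors}, an element of $A(X)$ is, up to sign, a sum of classes $(\iota_\sigma)_*[c_\sigma]$. By (P1) each of these lies in the image of $\alpha_X$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $N$ be a marked manifold. Any two marked embeddings $N\to C$ induce the same map $A(N)\to A(C)$.
\end{lemma}

\begin{proof}
For any such embedding $j$ we have $j_*\circ\alpha_N=\alpha_C=\Id$. Since $\alpha_N$ is surjective, this determines $j_*$.
\end{proof}

\begin{lemma}\label{lem:C}
The space $\E(C)$ is $m$-connected.
\end{lemma}

\begin{proof}
Let $e\colon S^m\to\E(C)$ be a family, and factorise it with $X=C$. Both $\iota_\sigma$ and $\kappa|_{N_\sigma}$ are marked embeddings of $N_\sigma$ in $C$, where $\kappa$ is as in (P2). By Lemmas~\ref{lem:factors} and~\ref{lem:independent},
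\[
[e]=\pm\sum_\sigma(\iota_\sigma)_*[c_\sigma]=\pm\,\kappa_*\Big(\sum_\sigma[c_\sigma]\Big)=0.
\]
Hence $H_m(\E(C))=0$. By Proposition~\ref{prop:base}, $\E(C)\simeq\Homeo_\partial(C)$, so $\pi_1\E(C)$ is abelian. As $\E(C)$ is $(m-1)$-connected, the Hurewicz theorem gives $\pi_m\E(C)=0$.
\end{proof}

Let $X$ be any marked manifold and let $e\colon S^m\to\E(X)$ be a family. By (P1), each $\iota_\sigma\circ c_\sigma$ factors through $\E(C)$, and so is null-homotopic by Lemma~\ref{lem:C}. By Lemma~\ref{lem:factors}, $e$ is null-homotopic. This establishes $\mathbf E(m)$, and with it Theorem~\ref{thm:main}. \qed

\section{Consequences and a problem}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
The manifold $X=M\bcs C$ is marked by the part of $\partial C$ that is not used in the sum. The base of the fibration~\eqref{eq:fibration} is weakly contractible by Theorem~\ref{thm:main}.
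\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:splitting}]
(i) Suppose that a component of $\partial X$ has a nontrivial homology sphere summand $\Sigma$. The image of $\pi_1(\Sigma_0)$ in $\pi_1(X)$ is finitely generated and perfect, hence trivial. So $X\cong M\bcs C$, with $\pi_1(M)\cong\pi_1(X)$. Repeat with $M$. The process stops because $\partial X$ has finitely many prime summands.

(ii) By Theorem~\ref{thm:main} we have $X_1\cong M\bcs C$, where the sum is formed along a component of $\partial M$ that is a 3-sphere. Let $\widehat M$ be the result of filling this component with a ball. Then $X_1\cong\widehat M\# C$, and so $X\cong\widehat M\#(C\cup_\Sigma X_2)$. Moreover $X_1\cup_\Sigma C\cong\widehat M\# S^4\cong\widehat M$.

(iii) The manifold $X\sm\mathring C$ is marked by $\Sigma_0\subseteq\partial C$, so it contains a second copy of $C$, meeting the first in $\Sigma_0$. The union $C\cup_{\Sigma_0}C$ is a 4-ball.
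\end{proof}

The theorem of~\cite{GRW} also covers one-sided $h$-cobordisms $W$ that are not simply-connected. If $W$ has incoming end $V$, then the kernel $P$ of $\pi_1(V)\to\pi_1(W)$ is perfect, but it need not be finitely generated. Our proof does not reach that case. Construction~\ref{con:contraction} keeps all contractions in one 4-ball only because $G$ is finitely generated, and Proposition~\ref{prop:base} applies only because patterns are simply-connected.

\begin{problem}
Let $W$ be a topological 4-dimensional one-sided $h$-cobordism with incoming end $V$. Let $X$ be a 4-manifold with $V\subseteq\partial X$ such that $P$ maps trivially to $\pi_1(X)$. Is the space of embeddings of $W$ in $X$ relative to $V$ weakly contractible?
\end{problem}

\begin{thebibliography}{GGHKP}

\bibitem[BG]{BG} R.~Budney and D.~Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

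\bibitem[Cas]{Casson} A.~Casson, \emph{Three lectures on new infinite constructions in 4-dimensional manifolds}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 201--244.

\bibitem[ChP]{ChaP} J.~C.~Cha and M.~Powell, \emph{Casson towers and slice links}, Invent. Math. 205 (2016), 413--457.

\bibitem[CoP]{ConP} A.~Conway and M.~Powell, \emph{Characterisation of homotopy ribbon discs}, Adv. Math. 391 (2021), 107960.

\bibitem[DH]{DH} J.~F.~Davis and J.~A.~Hillman, \emph{Aspherical $PD_4$-pairs}, arXiv:2608.21717.

\bibitem[EK]{EK} R.~D.~Edwards and R.~C.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[Fre]{F} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

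\bibitem[Gab]{Gabai} D.~Gabai, \emph{3-spheres in the 4-sphere and other pseudo-isotopy implications}, arXiv:2212.02004.

\bibitem[GGHKP]{GGHKP} D.~Gabai, D.~T.~Gay, D.~Hartman, V.~Krushkal, and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{The Alexander trick for homology spheres}, arXiv:2308.15607.

\bibitem[JKRS]{JKRS} J.~M.~Joseph, M.~R.~Klug, B.~M.~Ruppik, and H.~R.~Schwartz, \emph{Unknotting numbers of 2-spheres in the 4-sphere}, J. Topol. 14 (2021), 1321--1350.

\bibitem[KK]{KK} M.~Krannich and A.~Kupers, \emph{$\infty$-operadic foundations for embedding calculus}, preprint, 2024.

\bibitem[Kru]{Kru} V.~Krushkal, \emph{Exponential separation in 4-manifolds}, Geom. Topol. 4 (2000), 397--405.

\bibitem[KMPW]{KMPW} V.~Krushkal, A.~Mukherjee, M.~Powell, and T.~Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

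\bibitem[KQ]{KQ} V.~Krushkal and F.~Quinn, \emph{Subexponential groups in 4-manifold topology}, Geom. Topol. 4 (2000), 407--430.

\bibitem[Lee]{Lees} J.~A.~Lees, \emph{Immersions and surgeries of topological manifolds}, Bull. Amer. Math. Soc. 75 (1969), 529--534.

\bibitem[Nor]{Norman} R.~A.~Norman, \emph{Dehn's lemma for certain 4-manifolds}, Invent. Math. 7 (1969), 143--147.

\bibitem[OAI]{OAI} OpenAI, \emph{A boundary-only obstruction to four-dimensional disk embedding}, preprint, 2026, github.com/openai/math.

\bibitem[OP]{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, arXiv:2207.05986.

\bibitem[Per]{Perron} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology 25 (1986), 381--397.

\bibitem[Qui]{Quinn} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372.

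\end{thebibliography}

\end{document}
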